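\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ud}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U_0}
\newcommand{\cA}{\mathcal A_N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[LDP and MDP for Navier--Stokes with fast advection]{Large and moderate deviation principles for the stochastic Navier--Stokes equations in the fast advection limit}
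\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15, 60F10, 35Q30, 35R02, 76E05}
\keywords{Stochastic Navier--Stokes equations, SPDE on graph, large deviation principle, moderate deviation principle, inviscid damping}

\begin{abstract}
We study the two-dimensional stochastic Navier--Stokes equations near a stable steady flow, on the viscous time scale, as the viscosity $\delta$ and the noise vanish together. For a passive scalar, such limits are described by SPDEs on graphs. We show that this remains true for the vorticity, which generates the velocity that transports it. Near an Arnold stable flow, possibly with separatrices, we prove a central limit theorem and a moderate deviation principle governed by a nonlocal SPDE on the graph of streamlines. Near a monotone shear flow without inflection points we treat deviations of order one. Up to the explicit cost of leaving this class of profiles, the trajectories satisfy a large deviation principle with the rate function of a one-dimensional stochastic heat equation. For Couette--Poiseuille flow, so do the invariant measures. These large deviation principles hold for noise of any amplitude $o(\delta^{1/2})$, and the reduction to the heat equation fails at amplitude $\delta^{1/2}$. The proofs use localized Casimirs and a nonlinear inviscid damping estimate in the enstrophy class.
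\end{abstract}
\maketitle

\section{Introduction}

A fast planar incompressible flow averages a diffusing quantity along its streamlines. What remains evolves on the graph whose points are the streamlines \cite[Chapter 8]{FW}. Cerrai and Freidlin \cite{CF17,CF19} developed this principle into a theory of stochastic partial differential equations (SPDEs) on graphs, with random viscous fluids as a principal motivation. Cerrai and Hsu \cite{CH} and Cui and Sheng \cite{CS} then showed that large deviation principles (LDPs) survive the passage to the graph. The paper \cite{CS} also proves a moderate deviation principle (MDP) on the graph and asks about moderate deviations in the joint limit. Su and Zhou \cite{SZ} have obtained these for thin product channels.

In all these works the equation is semilinear and the velocity, if present, is prescribed. In an actual fluid the transported quantity is the vorticity, and it determines the velocity. We therefore consider
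\begin{equation}\label{NS}
\begin{gathered}
\ud\omega+\frac1\delta\,u\cdot\nabla\omega\,\ud t=\Delta(\omega-\bar\omega)\,\ud t+\sqrt\epsilon\,\ud\cW,\\
u=\nabla^\perp\big(\cH+K(\omega-\bar\omega)\big),\qquad \omega=\bar\omega\ \text{ on }\partial D .
\end{gathered}
\end{equation}
Here $K$ is the inverse of the Dirichlet operator $-\Delta$, and $\cH$ is the stream function of a steady Euler flow with vorticity $\bar\omega=-\Delta\cH$. In the physical time $t/\delta$, this is the Navier--Stokes system with viscosity $\delta$, a steady force maintaining $\bar\omega$, and noise of amplitude $\sqrt{\epsilon\delta}$. The perturbation satisfies the free boundary condition. Fixed $\epsilon$ is Kuksin's scaling, in which injection and dissipation balance for perturbations of order one \cite{KS}.

Our goal is to determine the fluctuations and rare events of \eqref{NS} as $\epsilon$ and $\delta$ tend to zero together. Theorem \ref{thm:MDP} identifies an SPDE on the graph of an Arnold stable flow and derives from it a central limit theorem and an MDP. Theorems \ref{thm:LDP} and \ref{thm:inv} treat deviations of order one from a shear flow, for trajectories and for invariant measures, with no relation between $\epsilon$ and $\delta$. Below an explicit cost, the rate function is finite only on shear flows.

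At fixed viscosity, LDPs for the Navier--Stokes equations are well understood \cite{SS,BC}. Bessaih and Millet \cite{BM} let the viscosity vanish with the noise on a bounded interval of physical time and obtained the rate function of the controlled Euler equations. The time interval here has length $T/\delta$. On such scales, averaging and instantons have been studied formally by Bouchet and coauthors \cite{BNT,BLZ}. The closest rigorous result known to us is the averaging principle of Arbon and Bedrossian \cite{AB} near Couette flow. It concerns typical behavior, for noise smaller than $\delta^{1/2}$ by a power of $\delta$. Deterministic forcing of Couette flow that is slowly varying or integrable in time is treated in \cite{MRZ}.

Three difficulties are absent for a passive scalar. First, for deviations of size $r$ the nonlinearity has the coefficient $r/\delta$, which we allow to diverge. Second, the integrals $\int G(\omega)\,\ud x$, which are conserved by the nonlinearity, do not distinguish the cells on the two sides of a saddle. Third, the controls that arise in an LDP may oscillate in resonance with the flow. They could build up vortices in a critical layer, and shear profiles would then not describe the limit.

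We handle the first two points with Arnold's energy--Casimir functional \cite{AK} and with Casimirs localized to one edge of the graph. For the third we prove, in Proposition \ref{prop:damp}, that a perturbation $g$ of a shear flow obeys an estimate of the form
\begin{equation}\label{intro-damp}
\int\|\text{$x$-dependent part of the velocity}\|^2\,\ud t\le C\sup_t\|g\|^2\int\|\nabla g\|^2\,\ud t+o(1).
\end{equation}
Because the right side is quartic in $g$, the work of any control of bounded energy can be absorbed by the dissipation. One cannot expect decay in this class, as the steady states of Lin and Zeng near Couette flow show \cite{LZ}. The linear input is a limiting absorption principle of the type proved by Wei, Zhang and Zhao \cite{WZZ}, used through space-time resolvent bounds as in \cite{CLWZ}. The probabilistic input is the variational formula of Budhiraja and Dupuis \cite{BD}.

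Section \ref{S:pre} fixes the setting, and section \ref{S:main} states the results and their limitations. Sections \ref{S:graph} and \ref{S:shear} analyze the controlled equations for Arnold stable flows and for shear flows. The theorems are deduced in section \ref{S:proofs}, and two lemmas are proved in the appendix.

\section{Preliminaries}\label{S:pre}

The domain $D$ is either a smooth, bounded, simply connected subset of $\R^2$ or the channel $\T\times(0,1)$, where $\T=\R/2\pi\mathbb Z$. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the $L^2$ norm and inner product, $\nabla^\perp=(\partial_2,-\partial_1)$, and $\Lambda_1$ for the lowest Dirichlet eigenvalue of $-\Delta$. The noise is $\cW=\sum_je_j\beta_j$. Here the $\beta_j$ are independent Brownian motions, $\{e_j\}$ is an orthonormal basis of a Hilbert space $\cU\subset H^2(D)\cap H^1_0(D)$, and
\[
\sum_j\|e_j\|_{H^2}^2<\infty .
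\]
Throughout, $\delta=\delta(\epsilon)$ is an arbitrary positive function with $\delta\to0$ as $\epsilon\to0$.

For $\omega(0)\in L^2(D)$, the variational theory \cite[Chapter 5]{LR} gives a unique solution of \eqref{NS} with $\omega-\bar\omega\in C([0,T];L^2)\cap L^2(0,T;H_0^1)$. It has finite moments and is a measurable function of $\cW$. We use It\^o's formula for integral functionals of such solutions \cite{Kr}. Let $\cA$ be the set of predictable $\cU$-valued controls $\phi$ with $\int_0^T\|\phi\|_{\cU}^2\ud t\le N$ almost surely. By Girsanov's theorem, the solution map evaluated at $\cW+\theta^{-1}\int_0^\cdot\phi\,\ud t$, $\theta>0$, solves the equation with the corresponding extra drift.

\subsection{Graph, projection and function spaces}

\begin{hypothesis}\label{hyp:A}
The domain $D$ is simply connected. The function $\cH\in C^\infty(\bar D)$ vanishes on $\partial D$, its gradient does not vanish there, and its critical points are nondegenerate. Moreover $\bar\omega=F(\cH)$ with $F$ smooth, and on the range of $\cH$ either $F'<0$ or $0<F'<\Lambda_1$.
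\end{hypothesis}

The alternatives are Arnold's two stability conditions. We put $\varsigma=\operatorname{sign}F'$.

Remove from $D$ the components of level sets of $\cH$ that contain a critical point. This null set leaves finitely many open annuli $D_k$, foliated by closed streamlines $C_k(z)\subset\{\cH=z\}$, $z\in I_k$. The intervals $I_k$ are the edges of the graph $\Gamma$. As in \cite{CF19,CS}, set
\[
T_k(z)=\oint_{C_k(z)}\frac{\ud l}{|\nabla\cH|},\qquad \alpha_k(z)=\oint_{C_k(z)}|\nabla\cH|\,\ud l .
\]
We identify functions on $\Gamma$ with functions on $D$ that are constant on streamlines, and define
\[
\bar H=\{\varphi\in L^2(D):\nabla^\perp\cH\cdot\nabla\varphi=0\}\cong\bigoplus_kL^2(I_k,T_k\,\ud z),\qquad \bar V=\bar H\cap H_0^1(D).
\]
For $\varphi\in\bar V$ we have $\|\nabla\varphi\|^2=\sum_k\int_{I_k}|\varphi'|^2\alpha_k\,\ud z$. The orthogonal projection $X\mapsto X^\wedge$ onto $\bar H$ is the average over streamlines.

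\subsection{SPDE on graph}
Define the symmetric operator
\[
AX=\frac{X}{F'(\cH)}-KX .
\]
By Hypothesis \ref{hyp:A}, $\varsigma A$ is bounded and coercive on $L^2(D)$. The linearized Euler operator is $X\mapsto F'(\cH)\nabla^\perp\cH\cdot\nabla AX$, so its kernel is $A^{-1}\bar H$. For $\theta\in[0,1]$ and $\phi\in\cA$ we consider
\begin{equation}\label{graph}
A\bar X(t)\in\bar H,\qquad
\la\bar X(t),\varphi\ra+\int_0^t\la\nabla\bar X,\nabla\varphi\ra\,\ud s=\Big\la\int_0^t\phi\,\ud s+\theta\cW(t),\varphi\Big\ra\quad\forall\varphi\in\bar V .
\end{equation}
The unknown $A\bar X$ is a function on $\Gamma$. For $\theta=1$ and $\phi=0$, \eqref{graph} is the weak form of
\[
\partial_t\bar X^\wedge=\frac1{T_k}\partial_z\mathcal J_k+\partial_t\cW^\wedge,\qquad \mathcal J_k(z)=\oint_{C_k(z)}\nabla\bar X\cdot\frac{\nabla\cH}{|\nabla\cH|}\,\ud l,
\]
with Kirchhoff's law for the fluxes $\mathcal J_k$ at the interior vertices. If $\bar X$ were constant on streamlines, we would have $\mathcal J_k=\alpha_k\partial_z\bar X$ and recover the operator of \cite{CF19,CS}, up to their factor $1/2$. Here $\bar X$ differs from a function on $\Gamma$ by $F'(\cH)K\bar X$. This nonlocal term accounts for the displacement of the streamlines.

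\begin{lemma}\label{lem:wp}
Equation \eqref{graph} has a solution $\bar X^{\theta,\phi}\in C([0,T];L^2)\cap L^2(0,T;H^1_0)$, and
\[
\E\Big[\sup_{t\le T}\|\bar X^{\theta,\phi}\|^2+\int_0^T\|\nabla\bar X^{\theta,\phi}\|^2\ud t\Big]\le C(N,T).
\]
A function in $L^2(0,T;H_0^1)$ that satisfies \eqref{graph} for almost every $t$, with zero right side, vanishes.
\end{lemma}
The proof is in Appendix \ref{app1}.

\subsection{SPDE for shear profiles}
In the channel we denote points by $(x,y)$ and write $g=\sum_kg_k(y)e^{ikx}$ and $g_{\ne}=g-g_0$.

\begin{hypothesis}\label{hyp:S}
The domain is the channel, $\cH=\cH(y)$ is smooth, and neither $\bar\omega=-\cH''$ nor $\bar\omega'$ vanishes on $[0,1]$.
\end{hypothesis}

Thus the velocity is monotone and has no inflection point. Affine $\bar\omega$ gives the Couette--Poiseuille flows, for which the force $\Delta\bar\omega$ in \eqref{NS} vanishes. The graph is now the interval $[0,1]$. Let $S(t)$ be its Dirichlet heat semigroup, and put
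\[
Z(t)=\int_0^tS(t-s)\,\ud\cW_0(s),\qquad \Omega^\epsilon=\bar\omega+\sqrt\epsilon Z,\qquad \Omega^\phi(t)=\bar\omega+\int_0^tS(t-s)\phi_0(s)\,\ud s .
\]
The process $Z$ is continuous in $H^2(0,1)\subset C^1[0,1]$. For $0\le\kappa<1$ let
\[
\cR_\kappa=\{\Omega\in C^1[0,1]:\ \Omega/\bar\omega>\kappa\ \text{ and }\ \Omega'/\bar\omega'>\kappa\ \text{ on }[0,1]\}.
\]
The profiles in $\cR_0$ are monotone and Rayleigh stable. Define
\[
c_T=\min_{j=0,1}\ \inf_{y\in[0,1]}\frac{|\partial_y^j\bar\omega(y)|^2}{2\,\E|\partial_y^jZ(T,y)|^2}\in(0,\infty].
\]
As $T\to\infty$, $c_T$ decreases to a limit $c_\infty>0$. The Cauchy--Schwarz inequality and It\^o's isometry give $|\partial_y^j(\Omega^\phi-\bar\omega)(t,y)|^2\le\E|\partial_y^jZ(T,y)|^2\int_0^T\|\phi\|_{\cU}^2\ud s$ for $t\le T$. Hence
\begin{equation}\label{exit}
\frac12\int_0^T\|\phi\|^2_{\cU}\ud t<(1-\kappa)^2c_T\quad\Longrightarrow\quad\Omega^\phi(t)\in\cR_\kappa\ \text{ for all }t\le T .
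\end{equation}

\section{Main results}\label{S:main}

Let $\lambda=\lambda(\epsilon)\ge1$ be a deviation scale, and set
\[
r=\sqrt\epsilon\,\lambda,\qquad X^\epsilon=\frac{\omega-\bar\omega}{r}.
\]
Let $\mathbb X$ be the completion of $C([0,T];L^2(D))$ in the norm
\[
\|X\|_{\mathbb X}=\|X^\wedge\|_{L^2(0,T;\bar H)}+\sup_{t\le T}\|X^\wedge(t)\|_{\bar V^*}+\sup_{t\le T}\Big\|\int_0^tX\,\ud s\Big\| .
\]
It measures the streamline averages of $X$ and the time averages of the whole field.

\begin{theorem}\label{thm:MDP}
Let Hypothesis \ref{hyp:A} hold, $\omega(0)=\bar\omega$, and $r\to0$. If $\cH$ has a saddle point, assume also that $r=O(\delta^\gamma)$ for some $\gamma>1/4$.
\begin{enumerate}
\item If $\lambda=1$, then $X^\epsilon\to\bar X^{1,0}$ in $\mathbb X$ in probability.
\item If $\lambda\to\infty$, then $X^\epsilon$ satisfies the LDP on $\mathbb X$ with speed $\lambda^2$ and good rate function
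\[
J(X)=\inf\Big\{\frac12\int_0^T\|\phi\|_{\cU}^2\ud t:\ \phi\in L^2(0,T;\cU),\ X=\bar X^{0,\phi}\Big\}.
\]
\end{enumerate}
\end{theorem}

No condition is imposed on the periods $T_k$ or on the spectrum of the linearized Euler operator. The scaling of \cite{CF19,CS}, with a perturbation of order one and a background flow of order $1/\delta$, corresponds to $r\asymp\delta$.

We turn to deviations of order one. On $C([0,T];L^2(D))$ define
\[
I_T(\Omega)=\inf\Big\{\frac12\int_0^T\|\phi\|^2_{\cU}\ud t:\ \phi\in L^2(0,T;\cU),\ \Omega=\Omega^\phi\Big\}.
\]
This is infinite on every path that depends on $x$.

\begin{theorem}\label{thm:LDP}
Let Hypothesis \ref{hyp:S} hold and $\omega(0)=\bar\omega$. For every Borel set $E\subset C([0,T];L^2(D))$,
\begin{align*}
\limsup_{\epsilon\to0}\epsilon\log\PP(\omega\in E)&\le-\min\Big\{\inf_{\bar E}I_T,\ c_T\Big\},\\
\liminf_{\epsilon\to0}\epsilon\log\PP(\omega\in E)&\ge-\inf\{I_T(\Omega):\ \Omega\in E^\circ,\ \Omega(t)\in\cR_0\text{ for all }t\le T\}.
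\end{align*}
In particular, the usual bounds of the LDP with rate function $I_T$ hold whenever $\inf_{E^\circ}I_T<c_T$.
\end{theorem}

For invariant measures the rate function, defined on $L^2(D)$, is
\[
I_\infty(\Omega)=\inf\Big\{\frac12\int_0^\infty\|\phi\|^2_{\cU}\ud t:\ \Omega=\bar\omega+\int_0^\infty S(t)\phi_0(t)\,\ud t\Big\}.
\]

\begin{theorem}\label{thm:inv}
Let Hypothesis \ref{hyp:S} hold with $\bar\omega$ affine, and let $\mu^\epsilon$ be any invariant measure of \eqref{NS}. For every Borel set $E\subset L^2(D)$,
\[
\limsup_{\epsilon\to0}\epsilon\log\mu^\epsilon(E)\le-\min\Big\{\inf_{\bar E}I_\infty,\ c_\infty\Big\}.
\]
If $\inf_{E^\circ}I_\infty<c_\infty$, then also $\liminf_{\epsilon\to0}\epsilon\log\mu^\epsilon(E)\ge-\inf_{E^\circ}I_\infty$.
\end{theorem}

For example, suppose $\cW_0\ne0$ and let $\sigma_1$ be the largest eigenvalue of the limiting covariance of $Z(t)$ in $L^2(D)$. Then
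\[
\epsilon\log\mu^\epsilon\{\|\omega-\bar\omega\|\ge\eta\}\longrightarrow-\frac{\eta^2}{2\sigma_1}\qquad\text{if }\eta^2<2\sigma_1c_\infty .
\]
The limit depends neither on how fast the Reynolds number grows nor on the $x$-dependent part of the noise. If $\cW_0=0$, then $c_T=c_\infty=\infty$, and every deviation of order one is superexponentially unlikely.

\begin{remark}[Sharpness]\label{rem:sharp}
Theorem \ref{thm:LDP} is proved by showing that $\omega$ stays close to $\Omega^\epsilon$. This fails if $\epsilon>0$ is fixed, $\delta\to0$ and $\cW_{\ne}\ne0$. Indeed, It\^o's formula gives
\[
\tfrac12\ud\la\omega,K\omega\ra=-\la\omega,\omega-\bar\omega\ra\,\ud t+\sqrt\epsilon\la K\omega,\ud\cW\ra+\frac\epsilon2\sum_j\la e_j,Ke_j\ra\,\ud t .
\]
The process $\Omega^\epsilon$ satisfies the same identity with $(e_j)_0$ in place of $e_j$. Convergence in probability of $\omega$ to $\Omega^\epsilon$ in $C([0,T];L^2)$ would therefore force $\sum_j\la(e_j)_{\ne},K(e_j)_{\ne}\ra=0$.
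\end{remark}

\begin{remark}[Limitations]
We do not know whether the exponent $1/4$ in Theorem \ref{thm:MDP} is needed. Deviations of order one are treated only for shear flows, and Couette flow itself, whose vorticity is constant, is excluded. We do not identify the rate function for paths that leave $\cR_0$, where the Euler dynamics can be unstable.
\end{remark}

\section{Arnold stable flows with separatrices}\label{S:graph}

Hypothesis \ref{hyp:A} is in force in this section. We first check that it allows branching graphs.

\begin{example}
The function $\cH_a=2a-\frac12y^2-a\operatorname{Re}\big[((x+iy)^2-1)^2\big]$ satisfies $-\Delta\cH_a=1$. As $a\to0^+$, the rescaled function $a^{-1}\cH_a(x,\sqrt a\,y)$ tends to $2-\frac12y^2-(x^2-1)^2$ in $C^2_{\rm loc}$. For small $a$, the component $D$ of $\{\cH_a>0\}$ containing the origin is therefore smooth, bounded and simply connected. In it $\cH_a$ has exactly three critical points, all nondegenerate: two maxima and one saddle. For small $b\ne0$, the solution of $-\Delta\cH=1+b\cH$ in $D$ with zero boundary values is $C^2$ close to $\cH_a$. It satisfies Hypothesis \ref{hyp:A}, and its graph has three edges.
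\end{example}

\subsection{Localized Casimirs}
On $D_k$ we may label streamlines by $\bar\omega=F(\cH)$, which ranges over an interval $(q_-,q_+)$. The set $\bar D\setminus D_k$ has two components $D_\pm$, adjacent to the ends $q_\pm$. Call $\varphi$ \emph{elementary} if, for some $k$, it has the following form. On $D_k$ it equals $\rho(\bar\omega)$, where $\rho\in C^\infty(\R)$ and $\rho'$ has compact support in $(q_-,q_+)$. On $D_\pm$ it equals $\rho(q_\pm)$, and it vanishes on $\partial D$.

The elementary functions span a dense subspace of $\bar V$. To see this, approximate the derivative of a given element in each $L^2(I_k,\alpha_k\ud z)$ by a function in $C_c^\infty(I_k)$, and add the corresponding elementary functions. Their span contains each $C_c^\infty(I_k)$, so it is also dense in $\bar H$.

\begin{lemma}\label{lem:cas}
For every elementary $\varphi$ there is $\Psi\in C^\infty(\bar D\times\R)$, with $\partial_q^2\Psi$ and its first derivatives bounded, such that
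\[
\partial_q\Psi(x,\bar\omega(x))=\varphi(x),\qquad\nabla^\perp\cH\cdot\nabla_x\Psi=0,\qquad|\nabla_x\Psi(x,q)|\le C_p|q-\bar\omega(x)|^p\quad\text{for all }p\ge1 .
\]
If $\cH$ has no saddle, $\Psi$ can be taken independent of $x$.
\end{lemma}

\begin{proof}
Let $G'=\rho$. If there is no saddle, the index formula shows that there is one critical point and one edge, and we take $\Psi=G(q)$.

In general choose $\eta>0$ with $\operatorname{supp}\rho'\subset(q_-+3\eta,q_+-3\eta)$. Let $G_\pm$ be the affine function equal to $G$ within distance $3\eta$ of $q_\pm$. Let $\chi_\pm$ be a smooth function, constant on streamlines, which equals $1$ on $D_\pm$ and on $\{x\in D_k:|\bar\omega-q_\pm|\le\eta\}$, and equals $0$ on $D_\mp$ and on $\{x\in D_k:|\bar\omega-q_\pm|\ge2\eta\}$. Put
\[
\Psi(x,q)=G(q)+\sum_\pm\chi_\pm(x)\big(G_\pm(q)-G(q)\big).
\]
The two identities and the boundedness of the derivatives are immediate. Moreover, $\nabla_x\Psi=\sum_\pm(G_\pm-G)(q)\nabla\chi_\pm$ is Lipschitz in $q$ and vanishes when $|q-\bar\omega(x)|\le\eta$. This gives the last bound.
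\end{proof}

\subsection{Convergence of the controlled equation}
Let $\theta=1/\lambda$ and $\phi=\phi^\epsilon\in\cA$. Replacing $\cW$ by $\cW+\lambda\int_0^\cdot\phi\,\ud t$ turns $X^\epsilon$ into the solution $X$ of
\begin{equation}\label{ctrlX}
\ud X+\frac1{\delta r}\,u\cdot\nabla\omega\,\ud t=(\Delta X+\phi)\,\ud t+\theta\,\ud\cW,\qquad X(0)=0 .
\end{equation}
Here $\omega=\bar\omega+rX$, $u=\nabla^\perp\cH+rv$ and $v=\nabla^\perp KX$, so that
\begin{equation}\label{split}
r^{-1}u\cdot\nabla\omega=F'(\cH)\nabla^\perp\cH\cdot\nabla AX+r\,v\cdot\nabla X .
\end{equation}

\begin{proposition}\label{prop:A}
Under the assumptions of Theorem \ref{thm:MDP}, $\|X-\bar X^{\theta,\phi}\|_{\mathbb X}\to0$ in probability for every $N$ and every family $\phi^\epsilon\in\cA$.
\end{proposition}

\begin{proof}
\emph{Step 1. A priori bound.} Choose a smooth $Q$ with $Q'=F^{-1}$ on the range of $\bar\omega$, with $Q''$ and $Q'''$ bounded, and with $\inf\varsigma Q''>0$. If $\varsigma=1$, we also require $\inf Q''>1/\Lambda_1$. Arnold's functional
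\[
\mathcal E(X)=\frac{\varsigma}{r^2}\int_D\big[Q(\bar\omega+rX)-Q(\bar\omega)-rQ'(\bar\omega)X\big]\ud x-\frac\varsigma2\la X,KX\ra
\]
is comparable to $\|X\|^2$ and has bounded Hessian, uniformly in $r$. Its gradient is
\[
\mathcal E'(X)=\varsigma r^{-1}\big[Q'(\omega)-(\cH+rKX)\big]\in H^1_0 .
\]
This is orthogonal to $u\cdot\nabla\omega$, because $u$ is tangent to $\partial D$ and has the stream function $\cH+rKX$. We have $\|\mathcal E'(X)\|\le C\|X\|$ and
\[
\nabla\mathcal E'(X)=\varsigma Q''(\omega)\nabla X+\varsigma r^{-1}\big(Q''(\omega)-Q''(\bar\omega)\big)\nabla\bar\omega-\varsigma\nabla KX .
\]
Hence $\la\mathcal E'(X),\Delta X\ra\le-c\|\nabla X\|^2+C\|X\|^2$. It\^o's formula and the inequalities of Burkholder and Gronwall give
\begin{equation}\label{apriori}
\E\Big[\sup_{t\le T}\|X\|^2+\int_0^T\|\nabla X\|^2\ud t\Big]\le C(N,T).
\end{equation}

\emph{Step 2. The constraint.} Let $\zeta\in C_c^\infty(D)$. Test \eqref{ctrlX} with $\delta\zeta/F'(\cH)$ and use \eqref{split}. After an integration by parts, the nonlinear term is at most $Cr\|X\|^2$. All other terms except the one containing $AX$ carry a factor $\delta$. Thus \eqref{apriori} yields
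\begin{equation}\label{constraint}
\sup_{t\le T}\Big|\int_0^t\la AX,\nabla^\perp\cH\cdot\nabla\zeta\ra\,\ud s\Big|\to0\quad\text{in probability}.
\end{equation}

\emph{Step 3. The slow equation.} Let $\varphi$ be elementary, take $\Psi$ from Lemma \ref{lem:cas}, and set
\[
\mathcal C(X)=r^{-1}\int_D\big[\Psi(x,\bar\omega+rX)-\Psi(x,\bar\omega)\big]\ud x .
\]
Then $|\mathcal C(X)-\la X,\varphi\ra|\le Cr\|X\|^2$, and the Hessian of $\mathcal C$ is $O(r)$. The gradient $\mathcal C'(X)=\partial_q\Psi(x,\omega)$ belongs to $H_0^1$ and satisfies
\[
\|\mathcal C'(X)-\varphi\|\le Cr\|X\|,\qquad\|\nabla(\mathcal C'(X)-\varphi)\|\le Cr\|\nabla X\| .
\]
Since $\int_Du\cdot\nabla[\Psi(x,\omega)]\,\ud x=0$, the transport term in It\^o's formula for $\mathcal C(X)$ equals
\[
\frac1{\delta r}\int_Du\cdot(\nabla_x\Psi)(x,\omega)\,\ud x=\frac1\delta\int_Dv\cdot(\nabla_x\Psi)(x,\omega)\,\ud x .
\]
It vanishes if $\cH$ has no saddle. Otherwise choose $p\in[1,4)$ with $p\gamma>1$. The inequalities of H\"older, Sobolev and Ladyzhenskaya bound it by
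\[
\frac{Cr^p}\delta\|v\|_{L^{4/(4-p)}}\|X\|_{L^4}^p\le\frac{Cr^p}\delta\|X\|^{1+p/2}\|\nabla X\|^{p/2}.
\]
Here $r^p/\delta\to0$ and $p/2<2$. By \eqref{apriori}, all the errors above tend to zero, and
\begin{equation}\label{slow}
\sup_{t\le T}\Big|\la X(t),\varphi\ra+\int_0^t\la\nabla X,\nabla\varphi\ra\,\ud s-\Big\la\int_0^t\phi\,\ud s+\theta\cW(t),\varphi\Big\ra\Big|\to0\quad\text{in probability}.
\end{equation}

\emph{Step 4. Compactness.} Let $z=X-\bar X^{\theta,\phi}$ and suppose that the assertion fails. By \eqref{apriori} and Lemma \ref{lem:wp}, there are $\eta,M>0$ and a sequence $\epsilon\to0$ along which the event
\[
\Big\{\|z\|_{\mathbb X}>\eta,\quad\sup_{t\le T}\|z\|^2+\int_0^T\|\nabla z\|^2\ud t\le M\Big\}
\]
has probability at least $\eta$. Along a subsequence, \eqref{constraint} and \eqref{slow} hold almost surely for a countable $C^1$-dense family of $\zeta$ and a countable family of $\varphi$ with dense span in $\bar V$. With positive probability the event occurs infinitely often. Fix such an outcome and keep only these indices.

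A further subsequence of $z$ converges weakly in $L^2(0,T;H_0^1)$. The limit satisfies \eqref{graph} with zero right side, so it vanishes. The functions $t\mapsto\int_0^tz\,\ud s$ are thus equicontinuous in $H^1_0$ and tend weakly to zero at each $t$. Hence they tend to zero in $C([0,T];L^2)$, and \eqref{slow} gives $\sup_t|\la z(t),\varphi\ra|\to0$ for each $\varphi$ in our family. Since $z$ is bounded in $L^2$ and $\bar V\subset\bar H$ is compact, $\sup_t\|z^\wedge\|_{\bar V^*}\to0$.

Finally, $X\mapsto X^\wedge$ is compact from $H_0^1$ to $\bar H$. Ehrling's lemma gives $\|z^\wedge\|\le\iota\|\nabla z\|+C_\iota\|z^\wedge\|_{\bar V^*}$ for every $\iota>0$. Therefore $\|z\|_{\mathbb X}\to0$, a contradiction.
\end{proof}

\section{Shear flows under resonant forcing}\label{S:shear}

Hypothesis \ref{hyp:S} is in force in this section. For an integer $k\ne0$, equip $H^1_0(0,1)$ with the norm $\|\zeta\|_{1,k}^2=\|\zeta'\|^2+k^2\|\zeta\|^2$. Let $\|\cdot\|_{-1,k}$ be the dual norm and $K_k=(k^2-\partial_y^2)^{-1}$. We often use
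\[
\|\zeta\|_\infty^2\le2\|\zeta\|\|\zeta'\|\le|k|^{-1}\|\zeta\|_{1,k}^2 .
\]
We measure the $x$-dependent part of the velocity by $[g]^2=\sum_{k\ne0}|k|\,\|K_kg_k\|^2_{1,k}$. It satisfies
\begin{equation}\label{bracket}
\|\nabla Kg_{\ne}\|+\sup_y\|\partial_xKg(\cdot,y)\|_{L^2(\T)}\le C[g],\qquad[g]\le C\|g\| .
\end{equation}

\subsection{Linear estimates}
Let $\mathcal K$ be a compact subset of $C^3[0,1]$ whose elements satisfy $U'U''\ne0$ on $[0,1]$. Constants in this subsection depend only on $\mathcal K$. The following limiting absorption principle (cf.\ \cite{WZZ}) is proved in Appendix \ref{app2}.

\begin{lemma}\label{lem:LAP}
For $U\in\mathcal K$, $k\ne0$, $\operatorname{Im}\mathfrak c>0$ and $f,\psi\in H_0^1(0,1)$,
\begin{gather}
\Big\|\frac f{U-\mathfrak c}\Big\|_{-1,k}\le C|k|^{-1/2}\|f\|^{1/2}\|f\|_{1,k}^{1/2},\label{cauchy}\\
\|\psi\|_{1,k}\le C\Big\|-\psi''+k^2\psi+\frac{U''\psi}{U-\mathfrak c}\Big\|_{-1,k}.\label{LAP}
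\end{gather}
\end{lemma}

\begin{lemma}\label{lem:lin}
Let $U\in\mathcal K$, $G=G_{\ne}\in L^2(\R;H_0^1(D))$ and $N_1,N_2\in L^2(\R\times D)$. Suppose that
\[
\partial_sG+\partial_x(UG+U''KG)=\partial_xN_1+(\partial_yN_2)_{\ne}.
\]
Then, for every $\ell\in(0,1]$,
\[
\int_\R\big([G]^2+\ell\|G\|^2\big)\ud s\le C\int_\R\big(\ell^3\|\nabla G\|^2+\ell^{-1}\|N_1\|^2+\ell^{-3}\|N_2\|^2_{L^2_yL^1_x}\big)\ud s .
\]
\end{lemma}

\begin{proof}
Take the Fourier transform in $(s,x)$ and keep the letter $G$. At the frequency $e^{ik(x-cs)}$ we obtain
\[
(U-c)G+U''\psi=f_1+f_2',\qquad\psi=K_kG,\quad f_1=\hat N_1,\quad f_2=\hat N_2/(ik).
\]
Set
\[
\mathsf k=|k|^{1/2}\|\psi\|_{1,k},\quad\mathsf g=\ell^{1/2}\|G\|,\quad\mathsf d=\ell^{3/2}\|G\|_{1,k},\quad\mathsf f=\ell^{-1/2}\|f_1\|+\ell^{-3/2}\|f_2\| .
\]
For each $s$ we have $\sum_{k\ne0}k^{-2}\|(N_2)_k\|^2\le C\|N_2\|^2_{L_y^2L^1_x}$. By Plancherel's theorem it therefore suffices to prove $\mathsf k+\mathsf g\le C(\mathsf d+\mathsf f)$.

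If $|k|\ell>1$, this follows from $\|\psi\|_{1,k}\le|k|^{-1}\|G\|\le k^{-2}\|G\|_{1,k}$. Let $|k|\ell\le1$ and put $P=U-c-i\ell$. Then $|P|\ge\ell$, and monotonicity gives $\|P^{-1}\|\le C\ell^{-1/2}$ and $\|P^{-2}\|\le C\ell^{-3/2}$. The equation becomes
\begin{equation}\label{res}
G+\frac{U''\psi}P=\frac{f_1+f_2'-i\ell G}P .
\end{equation}
If $\|\zeta\|_{1,k}=1$, then
\[
\|\zeta/P\|\le C|k|^{-1/2}\ell^{-1/2},\qquad\|(\zeta/P)'\|\le\ell^{-1}+C|k|^{-1/2}\ell^{-3/2}\le C|k|^{-1/2}\ell^{-3/2}.
\]
Using these bounds for $f_1,f_2$ and \eqref{cauchy} for $\ell G$, we deduce from \eqref{LAP} that
\[
\mathsf k\le C\big(\mathsf f+\sqrt{\mathsf{gd}}\big).
\]
Next test \eqref{res} with $\ell\bar G$. We have $\|(\bar G/P)'\|\le\ell^{-1}\|G'\|+C\ell^{-2}\|G\|$, $\ell\|G\|_\infty\le\sqrt{2\mathsf{gd}}$ and $\|\psi\|_\infty\le\mathsf k$. Hence
\[
\mathsf g^2\le C\big(\mathsf f(\mathsf g+\mathsf d)+\mathsf g\sqrt{\mathsf{gd}}+\mathsf g\mathsf k\big).
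\]
Inserting the bound on $\mathsf k$ and applying Young's inequality gives $\mathsf g\le C(\mathsf d+\mathsf f)$. The same bound for $\mathsf k$ follows.
\end{proof}

\subsection{Energy inequality}
Fix $N,R>0$ and $\kappa\in(0,1)$. For $\phi=\phi^\epsilon\in\cA$, let $\omega$ solve \eqref{NS} with the extra drift $\phi$ and a deterministic initial value with $\|\omega(0)-\bar\omega\|\le R$. Write
\[
\Omega=\Omega^\phi,\qquad g=\omega-\Omega,\qquad v=\nabla^\perp Kg,\qquad U=\partial_y\big(\cH+K(\Omega-\bar\omega)\big).
\]
Then $U'=-\Omega$, $u=(U,0)+v$, and
\begin{equation}\label{eqg}
\ud g+\frac1\delta\big[\partial_x(Ug+U''Kg)+\nabla\cdot(vg)\big]\ud t=(\Delta g+\phi_{\ne})\,\ud t+\sqrt\epsilon\,\ud\cW .
\end{equation}
The bracket equals $u\cdot\nabla\omega$. Let $\tau$ be the minimum of $T$ and the exit time of $\Omega$ from $\cR_\kappa$. In the rest of this section, constants $c,C$ depend on $N$ and $\kappa$ but not on $T$, $R$ or $\epsilon$. Expanding in sine series gives
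\begin{equation}\label{reg}
\sup_{t\le T}\|\Omega-\bar\omega\|_{H^3}^2+\int_0^T\big(\|\Omega-\bar\omega\|_{H^3}^2+\|\partial_t\Omega\|_{H^2}^2\big)\ud t\le C .
\end{equation}
For $t\le\tau$, the profile $U(t)$ therefore lies in a fixed set $\mathcal K$ as above. Also $\|U(t)-U(t')\|_{C^2}\le C|t-t'|^{1/2}$.

\begin{lemma}\label{lem:energy}
There are a process $m\ge0$ with $\int_0^Tm\,\ud t\le C(1+T\|\bar\omega''\|^2_\infty)$ and random variables $\varrho_\epsilon\ge0$ tending to zero in probability such that, for all $0\le t_0\le t_1\le\tau$,
\begin{equation}\label{energy}
\|g(t_1)\|^2+\int_{t_0}^{t_1}\|\nabla g\|^2\ud t\le C\|g(t_0)\|^2+\int_{t_0}^{t_1}\big(m\|g\|^2+C\|\phi\|_{\cU}[g]\big)\ud t+\varrho_\epsilon .
\end{equation}
Moreover,
\begin{equation}\label{crude}
\sup_{t\le\tau}\|g\|^2+\int_0^\tau\|\nabla g\|^2\ud t\le C_1(1+R^2+\varrho_\epsilon),
\end{equation}
where $C_1$ is independent of $T$ if $\bar\omega$ is affine.
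\end{lemma}

\begin{proof}
Suppose $\bar\omega'>0$. In the other case change the sign of $\Phi$ below. Extend $\Omega(t,\cdot)$ to a $C^1$ function on $\R$ that is affine outside $[0,1]$, and let $Y(t,\cdot)$ be its inverse. For $t\le\tau$ we have $c\le Y'\le C$ and $|Y''|\le C\|\Omega''\|_\infty$. Define
\[
\Phi(t,y,g)=\int_0^g\big[Y(t,\Omega(t,y)+q)-y\big]\ud q .
\]
Then $\Phi$ is comparable to $g^2$, $\partial_g\Phi=Y(\omega)-y\in H_0^1$, and $\partial_g^2\Phi$ is bounded. We apply It\^o's formula to $\int_D\Phi$. Its explicit time dependence is adapted and absolutely continuous, and is handled by freezing it on a fine partition. Put
\[
b=\|\Omega''\|_\infty+\|\partial_t\Omega'\|_\infty+\|\phi\|_{\cU}.
\]

\emph{Transport.} Since $u_2=-\partial_xKg$,
\[
\la Y(\omega)-y,u\cdot\nabla\omega\ra=\int_Du_2\,\omega=-\la\partial_xKg,\Omega+g\ra=0 .
\]

\emph{Time dependence.} From $\partial_tY=-Y'\,(\partial_t\Omega)\circ Y$ we get
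\[
\partial_t\Phi=\int_0^gY'(\Omega+q)\big[\partial_t\Omega(y)-\partial_t\Omega(Y(\Omega+q))\big]\ud q .
\]
Thus $|\partial_t\Phi|\le Cbg^2$.

\emph{Viscosity.} We have $\nabla\partial_g\Phi=Y'(\omega)\nabla g+(0,Y'(\omega)\Omega'-1)$ and $|Y'(\omega)\Omega'-1|\le Cb|g|$. Therefore $\la\partial_g\Phi,\Delta g\ra\le-c\|\nabla g\|^2+Cb\|g\|\|\nabla g\|$.

\emph{Control.} We have $\partial_g\Phi=g/\Omega'+O(g^2)$. The function $\phi_{\ne}/\Omega'$ belongs to $H^1_0$ and has zero mean in $x$. By \eqref{bracket},
\[
\la\partial_g\Phi,\phi_{\ne}\ra\le\la\nabla(\phi_{\ne}/\Omega'),\nabla Kg_{\ne}\ra+Cb\|g\|^2\le C\|\phi\|_{\cU}[g]+Cb\|g\|^2 .
\]

The inequalities of Poincar\'e and Young now give \eqref{energy} with $m=Cb^2$ and
\[
\varrho_\epsilon=C\epsilon T+C\sqrt\epsilon\sup_{t\le\tau}\Big|\int_0^t\la\partial_g\Phi,\ud\cW\ra\Big| .
\]
The bound on $\int m$ follows from \eqref{reg}. Using $[g]\le C\|\nabla g\|$ and Gronwall's inequality, we obtain \eqref{crude}. Finally, Burkholder's inequality and \eqref{crude} give $\E\varrho_\epsilon\le C(T,R)\sqrt\epsilon\,(1+\E\varrho_\epsilon)^{1/2}$, so $\E\varrho_\epsilon\to0$.
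\end{proof}

\subsection{Nonlinear inviscid damping}
The remaining argument is pathwise. Every sequence $\epsilon\to0$ has a subsequence along which, almost surely,
\begin{equation}\label{good}
\varrho_\epsilon\to0\qquad\text{and}\qquad\sqrt\epsilon\,\cW\to0\ \text{ in }C([0,T];H^2).
\end{equation}
Fix such a subsequence and such an outcome. Below, $o(1)$ refers to this limit, and the times $t_0,t_1$ may depend on $\epsilon$.

\begin{proposition}\label{prop:damp}
There are $a_0,C>0$, depending only on $N$ and $\kappa$, with the following property. If $a\in(0,a_0]$ is fixed and $\|g\|\le a$ on $[t_0,t_1]\subset[0,\tau]$, then
\[
\int_{t_0}^{t_1}[g]^2\ud t\le Ca^2\int_{t_0}^{t_1}\|\nabla g\|^2\ud t+o(1).
\]
\end{proposition}

\begin{proof}
Let $w=\sqrt\epsilon\,\cW_{\ne}$ and $h=g_{\ne}-w$. In the fast time $s=t/\delta$, \eqref{eqg} gives
\[
\partial_sh+\partial_x(Uh+U''Kh)=-\nabla\cdot(vg)_{\ne}+\delta(\Delta g_{\ne}+\phi_{\ne})-\partial_x(Uw+U''Kw).
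\]
Choose $\chi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\chi^2(\cdot-j)=1$. Fix $L\ge1$ and put $\chi_j(s)=\chi(s/L-j)$. We use only those $j$ for which $\delta L[j-1,j+1]\subset[t_0,t_1]$. The weight $\pi(t)=\sum_j\chi_j^2(t/\delta)$ is at most $1$. It equals $1$ on $[t_0,t_1]$ outside a set of measure at most $4L\delta$.

Freeze the profile at $U_j=U(\delta Lj)$. A function $f=f_{\ne}$ is the $x$-derivative of a function of norm at most $\|f\|$. Hence $G_j=\chi_jh$ satisfies
\[
\partial_sG_j+\partial_x(U_jG_j+U_j''KG_j)=-\chi_j\nabla\cdot(vg)_{\ne}+\nabla\cdot E_j ,
\]
where $E_j$ is supported in the $j$th window and
\[
\|E_j\|\le C\big((L^{-1}+(\delta L)^{1/2})\|h\|+\delta\|\nabla g\|+\delta\|\phi\|+\|w\|\big).
\]
By \eqref{crude} and \eqref{good}, $\delta\sum_j\int\|E_j\|^2\ud s\le CTL^{-2}+o(1)$.

We next estimate the nonlinear fluxes. By \eqref{bracket},
\[
\|v_2g\|_{L^2_yL^1_x}\le\sup_y\|v_2(\cdot,y)\|_{L^2(\T)}\|g\|\le Ca[g].
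\]
For the other component write $(v_1g)_{\ne}=(v_1g_{\ne})_{\ne}+(v_1)_{\ne}g_0$. The inequalities of Sobolev, Ladyzhenskaya and Poincar\'e, with the trace theorem, give
\[
\|(v_1g)_{\ne}\|\le\|v_1\|_{L^4}\|g_{\ne}\|_{L^4}+C\sup_y\|(v_1)_{\ne}(\cdot,y)\|_{L^2(\T)}\|g_0\|\le Ca\|g_{\ne}\|^{1/2}\|\nabla g\|^{1/2}.
\]

Let $\mathsf K,\mathsf G,\mathsf D$ be the norms of $[g]$, $\|g_{\ne}\|$, $\|\nabla g\|$ in $L^2(\pi\,\ud t)$. Apply Lemma \ref{lem:lin} to each $G_j$, multiply by $\delta$ and sum over $j$. Replacing $h$ by $g_{\ne}$ costs $o(1)$. For fixed $\ell\in(0,1]$ we find
\[
\mathsf K+\ell^{1/2}\mathsf G\le C_0\ell^{3/2}\mathsf D+C_0a\ell^{-3/2}\big(\mathsf K+\ell\sqrt{\mathsf{GD}}\big)+C_{\ell,T}L^{-1}+o(1),
\]
where $C_0$ depends only on $\mathcal K$. Note that $\ell\sqrt{\mathsf{GD}}\le\ell^{1/2}\mathsf G+\ell^{3/2}\mathsf D$. Set $a_0=1/(2C_0)$ and choose $\ell^{3/2}=2C_0a$. The terms containing $\mathsf K$ and $\mathsf G$ on the right can then be absorbed, which leaves
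\[
\mathsf K\le Ca\mathsf D+C_{a,T}L^{-1}+o(1).
\]
The set where $\pi\ne1$ contributes at most $Ca^2L\delta=o(1)$ to $\int_{t_0}^{t_1}[g]^2\ud t$. Since $L$ is arbitrary, the proof is complete.
\end{proof}

\begin{proposition}\label{prop:B}
Let $\phi^\epsilon\in\cA$ and $\eta>0$.
\begin{enumerate}
\item If $\omega(0)=\bar\omega$, then $\PP(\sup_{t\le\tau}\|g\|>\eta)\to0$.
\item If $\bar\omega$ is affine, there is $T_0=T_0(N,\kappa,R,\eta)$ such that $\PP(\tau=T,\ \|g(T)\|>\eta)\to0$ for every fixed $T\ge T_0$. The initial value may depend on $\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to argue pathwise under \eqref{good}. We claim that there are $\iota>0$ and $C_2>1$, depending only on $N$ and $\kappa$, such that for $a\in(0,a_0]$ and $[t_0,t_1]\subset[0,\tau]$,
\begin{equation}\label{step}
\int_{t_0}^{t_1}(m+\|\phi\|_{\cU}^2)\,\ud t\le\iota,\quad\limsup\|g(t_0)\|\le\frac a{C_2}\quad\Longrightarrow\quad\limsup\sup_{[t_0,t_1]}\|g\|\le a .
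\end{equation}
If the conclusion fails, then along a subsequence there is a first time $t'\in(t_0,t_1]$ with $\|g(t')\|=a$. Put $\mathcal D^2=\int_{t_0}^{t'}\|\nabla g\|^2\ud t$. Inequality \eqref{energy} and Proposition \ref{prop:damp} give
\[
a^2+\mathcal D^2\le CC_2^{-2}a^2+\iota a^2+C\sqrt\iota\,a\mathcal D+o(1).
\]
This is impossible if $C_2$ is large and $\iota$ is small, and these choices do not depend on $a$.

Any interval $[t_0,\tau]$ splits into $n$ intervals satisfying the first condition in \eqref{step}. By Lemma \ref{lem:energy}, $n$ can be taken deterministic, independent of $\epsilon$, and also independent of $T$ if $\bar\omega$ is affine. Iterating \eqref{step}, we obtain
\[
\limsup\|g(t_0)\|\le C_2^{-n}a\quad\Longrightarrow\quad\limsup\sup_{[t_0,\tau]}\|g\|\le a .
\]
Take $a=\min\{a_0,\eta/2\}$. The choice $t_0=0$ proves (1). For (2), suppose that $\tau=T$. By \eqref{crude} and Poincar\'e's inequality there is $t_0\le T$ with $\|g(t_0)\|^2\le C_1(1+R^2+\varrho_\epsilon)/T$. It remains to choose $T_0=C_1(1+R^2)C_2^{2n}a^{-2}$.
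\end{proof}

\section{Proof of main results}\label{S:proofs}

We use two standard facts about Gaussian noise. The first is the generalized Schilder theorem \cite[Section 3.4]{DS}. If $\xi$ is a centered Gaussian element of a separable Banach space, then $\theta\xi$ satisfies the LDP as $\theta\to0$, with speed $\theta^{-2}$ and good rate function half the squared Cameron--Martin norm. The second is the following.

\begin{lemma}\label{lem:BD}
Let $\theta=\theta(\epsilon)\to0$, let $E_\epsilon$ be Borel sets of noise paths, and fix $N>0$. Suppose that
\[
\PP\Big(\cW+\theta^{-1}\int_0^\cdot\phi^\epsilon\ud t\in E_\epsilon\Big)\to0
\]
for every family $\phi^\epsilon\in\cA$. Then $\limsup\theta^2\log\PP(\cW\in E_\epsilon)\le-N/8$.
\end{lemma}

\begin{proof}
Let $f=\frac N4\mathbf 1_{E_\epsilon^c}$. The variational formula of \cite{BD}, valid for bounded measurable $f$, gives
\[
-\theta^2\log\PP(\cW\in E_\epsilon)\ge-\theta^2\log\E e^{-f(\cW)/\theta^2}=\inf_\phi\E\Big[\frac12\int_0^T\|\phi\|_{\cU}^2\ud t+f\Big(\cW+\theta^{-1}\int_0^\cdot\phi\,\ud t\Big)\Big].
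\]
The infimum is over predictable square integrable controls. If $\E\int_0^T\|\phi\|^2_{\cU}\ud t>N/2$, the expectation exceeds $N/4$. Otherwise, switch $\phi$ off when its energy reaches $N$. The resulting control is in $\cA$ and coincides with $\phi$ with probability at least $1/2$. The expectation is then at least $\frac N4(\frac12-o(1))$, uniformly in $\phi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:MDP}}
Part (1) is Proposition \ref{prop:A} with $\theta=1$ and $\phi=0$. For part (2), note that the shift $\cW\mapsto\cW+\theta^{-1}\int_0^\cdot\phi\,\ud t$ transforms $\theta\bar X^{1,0}$ into $\bar X^{\theta,\phi}$. Proposition \ref{prop:A} and Lemma \ref{lem:BD}, with $N$ arbitrary, yield
\[
\lambda^{-2}\log\PP\big(\|X^\epsilon-\lambda^{-1}\bar X^{1,0}\|_{\mathbb X}>\eta\big)\to-\infty\qquad\text{for every }\eta>0 .
\]
The Gaussian family $\lambda^{-1}\bar X^{1,0}$ satisfies the LDP on $\mathbb X$ with good rate function $J$. Exponentially equivalent families satisfy the same LDP \cite[Theorem 4.2.13]{DZ}. \qed

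\subsection{Proof of Theorem \ref{thm:LDP}}
Let $\mathsf S_\kappa$ be the event that $\Omega^\epsilon(t)\in\cR_\kappa$ for all $t\le T$. The shift by $\epsilon^{-1/2}\int_0^\cdot\phi\,\ud t$ transforms $\Omega^\epsilon$ into $\Omega^\phi+\sqrt\epsilon Z$, and $\sqrt\epsilon Z\to0$ in $C([0,T];C^1)$. We may therefore apply Proposition \ref{prop:B}(1), with $\kappa/2$ and $\eta/2$, and then Lemma \ref{lem:BD}. This gives
\begin{equation}\label{equiv}
\epsilon\log\PP\Big(\mathsf S_\kappa,\ \sup_{t\le T}\|\omega-\Omega^\epsilon\|>\eta\Big)\to-\infty\qquad\text{for all }\kappa\in(0,1),\ \eta>0 .
\end{equation}
The Gaussian family $\Omega^\epsilon$ satisfies the LDP on $C([0,T];C^1)$ with good rate function $I_T$. By \eqref{exit},
\begin{equation}\label{exitP}
\limsup\epsilon\log\PP(\mathsf S_\kappa^c)\le-(1-\kappa)^2c_T .
\end{equation}

If $\omega\in E$, then $\mathsf S_\kappa$ fails, or the event in \eqref{equiv} occurs, or $\Omega^\epsilon$ lies in the closed $\eta$-neighborhood of $E$. Letting $\kappa,\eta\to0$ and using that $I_T$ is good, we obtain the upper bound.

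For the lower bound, let $\Omega\in E^\circ$ stay in $\cR_0$ and have finite cost. Choose $\kappa,\eta>0$ and a ball $\mathcal B$ around $\Omega$ in $C([0,T];C^1)$ whose elements stay in $\cR_\kappa$ and have their closed $\eta$-neighborhoods in $E$. Then $\PP(\omega\in E)$ is at least $\PP(\Omega^\epsilon\in\mathcal B)$ minus the probability in \eqref{equiv}. The lower bound follows. The last assertion of the theorem is a consequence of \eqref{exit}. \qed

\subsection{Proof of Theorem \ref{thm:inv}}
Since $\bar\omega'$ is constant, $w=\omega-\bar\omega$ satisfies $\la w,u\cdot\nabla\omega\ra=-\bar\omega'\la w,\partial_xKw\ra=0$. Therefore
\[
\ud\|w\|^2+2\|\nabla w\|^2\ud t=\epsilon\sum_j\|e_j\|^2\ud t+2\sqrt\epsilon\la w,\ud\cW\ra .
\]
As in \cite[Section 2.5]{KS}, this identity implies that invariant measures exist and satisfy
\[
\int\exp(c\|w\|^2/\epsilon)\,\ud\mu^\epsilon\le C,
\]
with $c,C>0$ independent of $\epsilon$ and $\delta$.

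Fix $M,\eta>0$ and $\kappa\in(0,1)$. Choose $R$ with $cR^2\ge M$, so that $\mu^\epsilon\{\|w\|>R\}\le Ce^{-M/\epsilon}$. Apply Proposition \ref{prop:B}(2) and Lemma \ref{lem:BD} with $N=8M$, as in the proof of \eqref{equiv}. For every sufficiently large $T$ we get
\begin{equation}\label{equivT}
\limsup\epsilon\log\sup_{\|\omega(0)-\bar\omega\|\le R}\PP\big(\mathsf S_\kappa,\ \|\omega(T)-\Omega^\epsilon(T)\|>\eta\big)\le-M .
\end{equation}
Now let $\omega(0)$ have law $\mu^\epsilon$ and be independent of $\cW$, so that $\mu^\epsilon(E)=\PP(\omega(T)\in E)$. Let $E^\eta$ be the closed $\eta$-neighborhood of $E$. Since $I_\infty(\Omega(T))\le I_T(\Omega)$ and $c_T\ge c_\infty$, \eqref{exitP} and \eqref{equivT} give
\[
\limsup\epsilon\log\mu^\epsilon(E)\le-\min\Big\{M,\ (1-\kappa)^2c_\infty,\ \inf_{E^\eta}I_\infty\Big\}.
\]
The level sets of $I_\infty$ are compact. Letting $M\to\infty$ and $\kappa,\eta\to0$ proves the upper bound.

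For the lower bound, let $\Omega\in E^\circ$ be represented, as in the definition of $I_\infty$, by a control $\phi$ of cost $I<c_\infty$. Choose $\kappa>0$ with $I<(1-\kappa)^2c_\infty$, and $\eta>0$ such that the closed ball of radius $3\eta$ around $\Omega$ lies in $E$. Let $M>I$. For large $T$, the path driven by $\phi(T-\cdot)$ on $[0,T]$ ends within $\eta$ of $\Omega$. It stays in $\cR_\kappa$ by \eqref{exit}. For a small ball $\mathcal B$ around this path in $C([0,T];C^1)$, \eqref{equivT} gives
\[
\mu^\epsilon(E)\ge\mu^\epsilon\{\|w\|\le R\}\,\PP(\Omega^\epsilon\in\mathcal B)-e^{-(M-o(1))/\epsilon}\ge e^{-(I+o(1))/\epsilon}.
\]
Taking the infimum over $\Omega$ and $\phi$ completes the proof. \qed

\appendix
\section{Proofs of lemmas}

\subsection{Proof of Lemma \ref{lem:wp}}\label{app1}
The identity
\[
A^{-1}Y=F'(\cH)(Y+KA^{-1}Y)
\]
shows that $A$ is an isomorphism of $H_0^1$ as well as of $L^2$. Take $Y=A\bar X$ as the unknown and define
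\[
\mathfrak m(Y,\varphi)=\varsigma\la A^{-1}Y,\varphi\ra,\qquad\mathfrak a(Y,\varphi)=\varsigma\la\nabla A^{-1}Y,\nabla\varphi\ra .
\]
The form $\mathfrak m$ is an equivalent inner product on $\bar H$. The form $\mathfrak a$ is bounded on $\bar V$, and the identity above gives
\[
\mathfrak a(Y,Y)\ge\min|F'(\cH)|\,\|\nabla Y\|^2-C\|Y\|\|\nabla Y\| .
\]
After multiplication by $\varsigma$, \eqref{graph} is thus a linear coercive equation in the Gelfand triple $\bar V\subset(\bar H,\mathfrak m)\subset\bar V^*$, with additive trace class noise. Existence, uniqueness and the moment bound follow from \cite[Chapter 4]{LR}. The last assertion follows from the deterministic energy identity and Gronwall's inequality. \qed

\subsection{Proof of Lemma \ref{lem:LAP}}\label{app2}
Let $h\in H_0^1(0,1)$. Change variables by $z=U(y)$ and extend $\tilde h=(h/|U'|)\circ U^{-1}$ by zero to $\R$. The Fourier transform of $(z-\mathfrak c)^{-1}$ is bounded uniformly in $\mathfrak c$. Hence
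\[
\Big|\int_0^1\frac h{U-\mathfrak c}\,\ud y\Big|\le C\|\mathcal F\tilde h\|_{L^1}\le C\|h\|^{1/2}\|h'\|^{1/2}.
\]
For $h=f\bar\zeta$ with $\|\zeta\|_{1,k}=1$, we have $\|h\|\le|k|^{-1/2}\|f\|$ and $\|h'\|\le2|k|^{-1/2}\|f\|_{1,k}$. This proves \eqref{cauchy}.

The operator $-\partial_y^2+k^2$ is an isometry from $\|\cdot\|_{1,k}$ to $\|\cdot\|_{-1,k}$. By \eqref{cauchy}, the potential term in \eqref{LAP} has norm at most $C|k|^{-1}\|\psi\|_{1,k}$. So \eqref{LAP} holds for large $|k|$.

Suppose that it fails for some fixed $k$. Then there are $U_n$, $\mathfrak c_n$ and $\psi_n$ with $\|\psi_n\|_{1,k}=1$ for which the right side tends to zero. The potential term must have norm tending to $1$, so the $\mathfrak c_n$ are bounded. We may assume that $\mathfrak c_n\to\mathfrak c$, that $U_n\to U$ in $C^3$, and that $\psi_n\to\psi$ uniformly and weakly in $H_0^1$. By \eqref{cauchy}, $\psi\ne0$.

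Testing with $\bar\psi_n$ and taking imaginary parts gives
\[
\int_0^1\frac{\operatorname{Im}\mathfrak c_n}{|U_n-\mathfrak c_n|^2}\,U_n''\,|\psi_n|^2\ud y\to0 .
\]
Since $U''$ does not vanish, $\mathfrak c$ is real. If $\mathfrak c=U(y_0)$ with $y_0\in(0,1)$, the Poisson kernel concentrates at $y_0$, and $\psi(y_0)=0$.

Put $P=U-\mathfrak c$ and let $\mathcal I$ be a component of $\{y\in(0,1):P(y)\ne0\}$. Then $\psi\in H^1_0(\mathcal I)$ and $-\psi''+k^2\psi+(P''/P)\psi=0$ in $\mathcal I$. For $\zeta\in C_c^\infty(\mathcal I)$, integration by parts gives
\[
\int_{\mathcal I}\Big(|\zeta'|^2+\frac{P''}P|\zeta|^2\Big)\ud y=\int_{\mathcal I}P^2\Big|\Big(\frac\zeta P\Big)'\Big|^2\ud y\ge0 .
\]
We have $|P|\ge c\operatorname{dist}(y,\partial\mathcal I)$. By Hardy's inequality, the form on the left is continuous on $H^1_0(\mathcal I)$, so it is nonnegative there. Testing the equation with $\bar\psi$ yields $k^2\int_{\mathcal I}|\psi|^2\ud y\le0$. Thus $\psi=0$, a contradiction. \qed

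\end{document}
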